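\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\begin{frontmatter}
\title{Self-Stabilisation of Colourings and Tilings\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cellular automaton stabilises a tiling space if it fixes every valid
configuration and repairs every finite perturbation of one. Fat\`es,
Marcovici and Taati gave such automata for the proper $k$-colourings of
$\Z^2$ with $k\neq3$, and left the case $k=3$ open. We show that
$3$-colourings can be stabilised by a deterministic automaton in time linear
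in the diameter of the perturbation, which is optimal. We also give a
probabilistic automaton of the same speed that is isotropic and symmetric in
the colours, which answers another of their questions. Both results come from
a general theorem: if a square can be filled from its boundary in linear time
by a properly initialised array, then the tiling space can be stabilised in
linear time. The theorem applies to $k$-colourings for all $k$, to domino
tilings, and to all strongly irreducible shifts of finite type in the plane.
\end{abstract}

\begin{keyword}
cellular automata, self-stabilisation, tilings, colourings, height functions
\end{keyword}
\end{frontmatter}

\section*{Introduction}

A distributed system is self-stabilising, in the sense of E.~W.~Dijkstra
\cite{Dijkstra}, if it returns to a legal state by itself after a transient
fault. Among cellular automata (CA), the classical examples are the eroders of
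G\'acs, Kurdyumov and Levin \cite{GKL} and of Toom \cite{Toom}, which remove
any finite island from a uniform background. Their task is eased by the fact
that the value to be restored can be read next to the island.

N.~Fat\`es, I.~Marcovici and S.~Taati \cite{FMT19,FMT22} extended the problem
to the case where the legal states are the configurations of a shift of finite
type. The automaton may use auxiliary states, but these may also be present in
the perturbation. They obtained linear or quadratic stabilisation times for
several classes of constraints, including proper $k$-colourings of $\Z^2$ for
$k\neq3$, and they showed that some constraints are inherently hard to
stabilise. Proper $3$-colourings remained open. Besides a deterministic
solution, they ask for a probabilistic one that is fast and has the symmetries
of the tiling space \cite[Question~7.3]{FMT22}.

What makes three colours different is the height function. Two defects may be
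impossible to remove separately however far apart they are, and a region that
has to be recoloured may contain no defect at all. The repair therefore
requires a global computation on a region of unknown size, whose memory
initially holds arbitrary data.

In this paper we solve both problems in optimal time
(Theorem~\ref{thm:applications}). The main step is to show that
self-stabilisation costs only a constant factor compared with a clean
computation on a square (Theorem~\ref{thm:main}). Shielding a computation from
an arbitrary context is also the purpose of the counters of Delacourt, Poupet,
Sablik and Theyssier \cite{DPST}. Those rely on a state that exists only at
time $0$, whereas here a faulty computation can create new defects later on.
We use exclusive territories instead, each controlled by the classical scheme
of propagation of information with feedback \cite{Segall,BDPV}. Our signals
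have a slow front and a fast tail, as in \cite{GKL} and in the
one-dimensional constructions of \cite{FMT22}.

Definitions are collected in section~\ref{sec:def}. The rest of the paper has
three parts:
\begin{itemize}
\item section~\ref{sec:completion} shows how to fill a square from its
boundary in linear time, for the tiling spaces we consider;
\item section~\ref{sec:engine} turns any such algorithm into a
self-stabilising CA, deterministic or symmetric;
\item section~\ref{sec:results} draws the consequences and proves the matching
lower bound.
\end{itemize}

\section{Some definitions}\label{sec:def}

\subsection{Tiling spaces}

We write $\|\cdot\|$ for the supremum norm on $\Z^2$, and
$Q_r(p)=\{q:\|q-p\|\leq r\}$, with $Q_r=Q_r(0)$. The \emph{ring} of $Q_r(p)$
consists of the sites at distance exactly $r$ from $p$. The other sites of the
square form its \emph{interior}.

Fix a finite set $\Sigma$ of \emph{colours} and a list of forbidden horizontal
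and vertical pairs of adjacent colours. A pattern is \emph{valid} if it
contains no forbidden pair, and a \emph{defect} is a site that belongs to a
forbidden pair. The \emph{tiling space} $X\subset\Sigma^{\Z^2}$ is the set of
valid configurations. We assume that it is nonempty.

\paragraph{Examples} For \emph{$k$-colourings}, $\Sigma=\Z/k\Z$ and adjacent
colours must differ. For \emph{domino tilings}, $\Sigma$ consists of four
arrows, and a site points to a neighbour if and only if that neighbour points
back. A tiling space is \emph{strongly irreducible} if there is $g$ such that,
for all $x,y\in X$ and all sets $U,V$ at distance more than $g$, some
configuration of $X$ agrees with $x$ on $U$ and with $y$ on $V$.

\paragraph{Symmetries} A \emph{symmetry} of $X$ is a pair, made of a linear
isometry of $\Z^2$ and a permutation of $\Sigma$, that preserves the list of
forbidden pairs. Symmetries form a finite group $G$. For $k$-colourings, $G$
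contains all isometries fixing the origin and all permutations of the colours.

\subsection{Stabilisation}

We consider CA on an alphabet $\Sigma\times\Theta$, where $\Theta$ is finite
and has a \emph{blank} element. A colour is identified with the state that has
this colour and a blank second component. In a \emph{probabilistic} CA, the
local rule also reads a finite random variable, independently at each site and
time. Such an automaton is \emph{symmetric} if $G$ acts on $\Theta$, fixing
the blank, so that the transition kernel commutes with the resulting action on
configurations.

An \emph{$n$-perturbation}, for $n\geq1$, is a configuration of
$(\Sigma\times\Theta)^{\Z^2}$ that agrees with some $x\in X$ outside a square
of radius $n$.

\begin{definition}[\cite{FMT22}]
A CA $F$ \emph{stabilises $X$ in linear time} if it fixes every $x\in X$ and
there is $C$ such that $F^{Cn}(z)\in X$ for every $n$-perturbation $z$.
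\end{definition}

\subsection{Automata on a square}

An \emph{array automaton} is a CA with the Moore neighbourhood that runs on a
square $Q_r$, where sites outside the square are seen as a \emph{border}
symbol. The rule does not depend on $r$. Each site may also read some input
tracks. We use the firing squad theorem \cite{Balzer}: a line of sites,
activated at one end, can enter a given state simultaneously after linear
time. Applied to one row and then to all columns, it synchronises $Q_r$ in at
least $r+1$ and at most $O(r+1)$ steps.

\begin{definition}\label{def:completion}
$X$ has \emph{linear-time completion} if there are an array automaton and a
constant $C$ with the following property. Suppose that all sites of $Q_r$
start together in the same state, and that the input on the ring is the
restriction of a configuration of $X$. Then, from time $C(r+1)$ on, the output
track holds a fixed valid pattern on $Q_r$ with that ring.
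\end{definition}

Nothing is required on other inputs, or from other initial states.

\section{Completing a square}\label{sec:completion}

The purpose of this section is to prove the following result and to put the
algorithms in a form suitable for the next section.

\begin{prop}\label{prop:completion}
The spaces of $2$-colourings, of $3$-colourings and of domino tilings have
linear-time completion, and so does every strongly irreducible tiling space.
\end{prop}

For $2$-colourings it suffices to propagate the colours from a corner. For
$3$-colourings and dominoes we compute the maximal extension of the boundary
heights, as McShane \cite{McShane} did for Lipschitz functions and Thurston
\cite{Thurston} for tilings. Heights are unbounded, so we represent them by
times.

\subsection{Heights as delays}

Let $V=\{0,\dots,L\}^2$. Suppose that each directed edge of this grid has a
cost in $\{1,2,3\}$, known to its endpoints, and let $d(q,p)$ be the least
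cost of a path from $q$ to $p$. Suppose also that the edges of the boundary
cycle $\partial V$ carry the increments, between $-3$ and $3$, of a function
$h:\partial V\to\Z$ with $h(0,0)=0$. Put
\[H(p)=\min_{q\in\partial V}\bigl(h(q)+d(q,p)\bigr).\]

\begin{lemma}\label{lem:delays}
There is an array automaton in which each $p\in V$ fires at time $t_0+H(p)$,
where $t_0=O(L+1)$ does not depend on $p$.
\end{lemma}

\begin{proof}
First mark the two diagonals. At a later time $t'=O(L+1)$, send two signals
from $(0,0)$ to $(L,L)$, one along each half of the boundary. Each takes
$4+\delta$ steps to cross an edge of increment $\delta$. Thus $q=(q_1,q_2)$ is
reached at time $t'+4(q_1+q_2)+h(q)$.

The vertex $q$ then sends a signal of speed $1/2$ on the following round
trips, perpendicular to its side:
\begin{itemize}
\item if $q=(i,L)$ or $q=(L,i)$, to the main diagonal and back, which takes
$4(L-i)$ steps;
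\item otherwise $q=(i,0)$ or $q=(0,i)$, and the signal goes to the
anti-diagonal and back, then to the opposite side and back, which takes
$4(L-i)+4L$ steps.
\end{itemize}
Each row and each column carries at most two such signals. In all cases the
trips end at time $t_0+h(q)$, where $t_0=t'+8L$.

A vertex fires when its trips end or when a firing signal first reaches it,
whichever comes first. It then sends a firing signal to each neighbour, with a
delay equal to the cost of the edge. So $p$ fires at time $t_0+H(p)$.
\end{proof}

\subsection{Three colours}

Identify $Q_r$ with $V$, where $L=2r$, and let the ring come from a
$3$-colouring $x$. Give each edge the increment in $\{-1,1\}$ that is
congruent modulo $3$ to the difference of its colours. Around a unit square,
the sum of the increments is an even multiple of $3$ of absolute value at most
$4$, so it is zero. Hence they are the increments of a function
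$h:\Z^2\to\Z$ with $h(0,0)=0$, and $x\equiv h+x(0,0)\pmod 3$.

Apply Lemma~\ref{lem:delays} with all costs equal to $1$. Since
$h(p)-h(q)\leq d(q,p)$, we have $H=h$ on $\partial V$. The values of $H$ at
adjacent sites differ by at most $1$. They differ by exactly $1$, because
$H(p)\equiv p_1+p_2\pmod2$. So $H+x(0,0)$, taken modulo $3$, is a valid
pattern with the given ring. To write it, each interior site, when it fires,
adds $1$ to the colour of a neighbour that fired one step earlier.

\subsection{Dominoes}

View sites as unit cells, and let $V$ be the set of corners of the interior
cells. Propagate a chessboard colouring from a corner, and orient each edge so
that the black cell is on its left. Give an oriented edge the increment $-3$
if a domino covers it, and $1$ otherwise. For a tiling, the increments sum to
zero around each cell, so they define a function $h$. The increments on
$\partial V$ can be read from the ring.

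Let an edge cost $1$ forwards and $3$ backwards. Again
$h(p)-h(q)\leq d(q,p)$, so $H=h$ on $\partial V$. The cost of any path from
$q$ to $p$ is congruent to $h(p)-h(q)$ modulo $4$, so $H\equiv h\pmod4$. The
increment of $H$ along an oriented edge lies between $-3$ and $1$, hence it is
$1$ or $-3$. These increments sum to zero around each cell, so exactly one
edge of each cell has increment $-3$. The cell recognises this edge from the
firing times of its corners, and points across it. The result is a valid
pattern with the given ring.

\subsection{Strongly irreducible spaces}

Let $g\geq1$ be as in the definition. By \cite[Lemma~9.2]{Lightwood}, a
strongly irreducible shift of finite type on $\Z^2$ contains a doubly periodic
configuration $y$. Small squares are handled by a table. For large $r$, a wave
from a corner writes $y$ on $Q_{r-g-1}$. By strong irreducibility, the
remaining annulus of width $g$ has a valid filling.

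Cut the annulus into its four $g\times g$ corners and into transverse segments
of $g$ sites. These $O(r)$ pieces form a cycle in which each piece is adjacent
only to the previous one and to the next one. A head goes around the cycle. At
each piece it records the set of pairs (filling of the first piece, filling of
the current piece) that extend validly to the pieces in between. At the end it
selects a pair that closes the cycle, and writes a solution on its way back.
This takes $O(r)$ steps, and completes the proof of
Proposition~\ref{prop:completion}.

\subsection{From completion to repair}

In the next lemma, each site holds a colour, which the automaton may
overwrite. It also reads an input bit $\beta$, which may vary with time.

\begin{lemma}\label{lem:repair}
If $X$ has linear-time completion, then there are a constant $C_0$ and an
array automaton $W$, with a blank state and a start state, such that a blank
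site with no non-blank neighbour stays blank and keeps its colour. When
started on $Q_r$ with the start state at the centre and blanks elsewhere, $W$
is blank again within $C_0(r+1)$ steps. It changes colours only by a single
simultaneous \emph{write}, which may or may not take place, and:
\begin{enumerate}
\item[(i)] a write leaves the ring unchanged and makes $Q_r$ valid;
\item[(ii)] there is no write if some site of the ring has $\beta=1$ during
the whole run;
\item[(iii)] there is a write if the ring comes from a configuration of $X$
and has $\beta=0$ during the whole run.
\end{enumerate}
\end{lemma}

\begin{proof}
Synchronise the square and run the completion algorithm on a spare track. Stop
it after $C$ further synchronisations, with $C$ as in
Definition~\ref{def:completion}. Each site then tests that it is not a defect
of the output. Each site of the ring also tests that its output equals its
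colour and that $\beta=0$. Collect the results in a corner by sweeping the
rows and one column. A last synchronisation copies the output to the colours
if all tests passed, and erases the working states in any case.
\end{proof}

\section{From completion to stabilisation}\label{sec:engine}

We now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $X$ have linear-time completion.
\begin{enumerate}
\item Some deterministic CA stabilises $X$ in linear time.
\item There are a symmetric probabilistic CA fixing every $x\in X$ and a
constant $C$ such that, for every $n$-perturbation and every $m\in\N$, the
configuration at time $C(n+m)$ is in $X$ with probability at least
$1-(3/4)^m$.
\end{enumerate}
\end{theorem}

\subsection{General description}

A first group of layers computes the bounding box of the defects and elects a
leader at its centre. The leader grows a territory and runs $W$ in it, at
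geometrically increasing sizes. A site belongs to at most one territory, and
$W$ is started only after the territory has been found to be a full square.
Once the initial data have been used up, no new defect can therefore appear.

The bit $\beta$ marks the bounding box, and so forbids partial repairs. This
matters for the time bound: a partial repair could move the leader, and there
could be of the order of $n^2$ of them.

The two automata differ only in the election and in the choice of a frame for
$W$. We fix an $n$-perturbation of $x\in X$, supported in $Q_n$, and write
$D_t$ for the set of defects of the colour layer at time $t$. All implied
constants depend only on $X$ and $W$. The rules will have finite radius and
fix $X$, so that
\begin{equation}\label{eq:speed}
\text{at time $t$, the configuration agrees with $x$ outside $Q_{O(n+t)}$.}
\end{equation}

\subsection{Locating the defects}

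\subsubsection*{Rays}

Let $v\in\{-1,0,1\}^2\setminus\{0\}$, and let $S_t$ be a set defined by a
local condition on the configuration at time $t$. The \emph{ray layer} with
direction $v$ and source $S$ has states $0$ (blank), $1$, $2$ and the rule
\[
\rho_{t+1}(q)=
\begin{cases}
\min(\rho_t(q)+1,2)&\text{if $q\in S_t$ or $\rho_t(q-v)=2$,}\\
0&\text{otherwise.}
\end{cases}
\]
Its output is the set $R_v(S)$ of sites in state $2$.

\begin{fact}\label{fact:ray}
Let $t_0\leq t\leq t_1$.
\begin{enumerate}
\item[(a)] If $p$ is a source throughout $[t_0,t_1]$ and $t\geq t_0+2k+2$,
then $\rho_t(p+kv)=2$.
\item[(b)] Suppose that the sources lie in a set $E$ throughout $[t_0,t_1]$,
and that $\rho_{t_0}$ vanishes outside $Q_M$. If $t\geq t_0+4M+2$, then
$\rho_t$ vanishes outside $E+\N v$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (a) follows by induction on $k$. For (b), take a line of direction $v$.
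The part of it outside $E+\N v$ is an initial part and contains no source.
After $u$ steps, the rearmost nonzero site of this part has advanced by at
least $u$, and the foremost one by at most $\lceil u/2\rceil$. They were at
most $2M$ apart at the start.
\end{proof}

\subsubsection*{The box and its centre}

Let $v^\perp$ be $v$ turned by a right angle. Using several ray layers, define
\[
B_t=\bigcap_{v\in\{\pm e_1,\pm e_2\}}
R_v\bigl(R_{v^\perp}(D)\cup R_{-v^\perp}(D)\bigr),
\]
the outputs being read at time $t$. We let $\beta$ be the indicator of $B_t$.

The north-west corners of $B_t$ are its sites whose north and west neighbours
are not in $B_t$. North-east corners are defined likewise. Take rays of
direction $(1,1)$ from the former and rays of direction $(-1,1)$ from the
latter. The sites of either output that have a site of the other output in the
same row, at distance at most $1$, are the sources of rays of direction
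$(0,-1)$. Make the same construction on the three other sides, and let $Z_t$
be the intersection of the four final outputs.

The \emph{centre} of a box $[a,b]\times[c,d]$ is the set of sites within
distance $1/2$ of $(\frac{a+b}2,\frac{c+d}2)$. It has one, two or four sites,
which are Moore neighbours of each other.

\begin{fact}\label{fact:box}
There is a constant $c_1$ such that the following hold whenever
$c_1(n+t_0)\leq t\leq t_1$.
\begin{enumerate}
\item[(a)] If $p$ and $p'$ are defects throughout $[t_0,t_1]$, then $B_t$
contains the rectangle that they span.
\item[(b)] If the set of defects is a fixed nonempty set $D$ throughout
$[t_0,t_1]$, then $B_t$ is the bounding box of $D$, and $Z_t$ is its centre.
\item[(c)] If there is no defect during $[t_0,t_1]$, then all ray layers are
blank at time $t$.
\end{enumerate}
\end{fact}

\begin{proof}
We apply Fact~\ref{fact:ray} to one layer after another. By
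\eqref{eq:speed}, each application multiplies $n+t_0$ by at most a constant.
Statements (a) and (c) follow directly.

For (b), the term of the intersection indexed by $v$ is eventually contained
in the half-plane $\{q:q\cdot v\geq\min_{p\in D}p\cdot v\}$, and it contains
the bounding box $[a,b]\times[c,d]$. So $B_t$ becomes equal to this box, and
its corners are then fixed. The two upper diagonal outputs are eventually
contained in $\{(a+k,d+k):k\in\N\}$ and $\{(b-k,d+k):k\in\N\}$, and they
contain the points with $k\leq b-a$. They are at horizontal distance at most
$1$ exactly when $|b-a-2k|\leq1$. So the downward rays are eventually
contained in the central columns, and they cover these columns inside the box.
The three other sides are symmetric.
\end{proof}

\subsubsection*{The election}

Each site has a bit $\ell$, whose blank value is $0$. A site outside $Z_t$
sets $\ell=0$. For a site of $Z_t$, the rule depends on the automaton.
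\begin{itemize}
\item \emph{Deterministic.} It sets $\ell=1$ if neither its west nor its south
neighbour is in $Z_t$, and $\ell=0$ otherwise.
\item \emph{Probabilistic.} It keeps its bit if exactly one site of its Moore
neighbourhood, itself included, has $\ell=1$. Otherwise it draws a uniform
bit.
\end{itemize}
Suppose that $Z_t$ is constantly equal to the centre of a box. After one step,
$\ell$ vanishes outside this set. In the first case, exactly one site then has
$\ell=1$. In the second case, each further step produces this situation with
probability at least $1/4$, until it holds. In both cases it then persists.

\subsection{Territories}

\subsubsection*{The rules}

Let $K=C_0+4$, with $C_0$ an integer. A site is either \emph{free}, which is
the blank value, or \emph{occupied}. An occupied site $q$ holds:
\begin{itemize}
\item a \emph{heading} $s(q)\in\{-1,0,1\}^2$ and a \emph{phase}
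$\varphi(q)\in\Z/K\Z$;
\item three bits $a(q)$ (acknowledged), $o(q)$ (old) and $i(q)$ (irregular);
\item a \emph{register}, which contains a state of $W$.
\end{itemize}
A \emph{root} is an occupied site with heading $0$. The \emph{parent} of any
other occupied site $q$ is $q-s(q)$. Write $s'\preceq s$ if each coordinate of
$s'$ is zero or equal to that of $s$. A non-root site $q$ is \emph{attached}
if its parent $p$ is occupied, $s(p)\preceq s(q)$, and one of the following
holds:
\begin{align*}
&\text{(A)}\quad\varphi(p)=\varphi(q)\ \text{ and }\ a(p)\leq a(q);\\
&\text{(B)}\quad\varphi(p)=\varphi(q)+1,\quad a(p)=0,\quad a(q)=1.
\end{align*}
The \emph{children} of $p$ are the attached sites whose parent is $p$. Its
\emph{possible children} are the sites $p+s$ with $s\neq0$ and
$s(p)\preceq s$. An occupied site \emph{offers} these headings to its possible
children when it is old and in phase $0$. To \emph{advance} is to increase
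$\varphi$ by $1$ and to set $a=i=0$.

The following rules are applied simultaneously.
\begin{enumerate}
\item A free site with $\ell=1$ becomes a root, with $\varphi=a=0$. Any other
free site that receives exactly one offer becomes occupied, with the heading
offered, $\varphi=0$ and $a=1$. New sites have $o=i=0$. Sites that remain
occupied set $o=1$.
\item An unattached non-root site is freed. An attached site of type (B)
advances.
\item A root with $a=1$ is freed if $\varphi=1$ and $i=1$, or if
$\varphi=K-1$ and $\ell=0$. Otherwise it advances.
\item A site with $a=0$ sets $a=1$ if all its children have its phase and have
$a=1$.
\item A site with $\varphi=1$ and $a=0$ sets $i=1$ if it has some but not all
of its possible children, if two of its children differ in $(\varphi,a)$, or
if one of its children has $i=1$.
\item A site that has children and whose new phase lies in
$\{2,\dots,K-2\}$ applies $W$ to its register and colour, seeing neighbours
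without children as border. If it is a root entering phase $2$, it takes the
start state instead. All other registers become blank.
\end{enumerate}
Rules 4 to 6 do not apply to a site that is being freed. Colours are changed
only by rule 6.

In the probabilistic automaton, a non-blank register also holds a frame
$\gamma\in G$. A root draws it uniformly when it takes the start state. A site
applies the conjugate of $W$ by $\gamma$ if all non-blank registers in its
neighbourhood have frame $\gamma$. If two frames meet there, its register
becomes blank. Conjugates of $W$ also satisfy Lemma~\ref{lem:repair}. Let $G$
act on frames by translation, and on headings and ray layers in the obvious
way. Then all the rules commute with $G$, so the automaton is symmetric.

\subsubsection*{Trees and orphans}

The \emph{tree} of a root $p$ consists of $p$ and its descendants. The path
from $p$ to a site $q$ of its tree runs along an axis and then along a
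diagonal, either part being possibly empty. Hence $s(q)$ is the vector of
signs of $q-p$, and $q$ has depth $\|q-p\|$. In particular, the sites of one
tree never make two offers to the same site. The tree is the square $Q_h(p)$
exactly when all its sites of depth less than $h$ have all their possible
children and those of depth $h$ have none. An occupied site that belongs to no
tree is an \emph{orphan}.

\begin{fact}\label{fact:stable}
A child of $p$ remains a child of $p$ as long as $p$ remains occupied. The
only new children are the sites created by rule 1, and each of them is
attached to the site that made the offer, unless that site has just been
freed.
\end{fact}

\begin{proof}
Let $q$ be a child of $p$. In case (B), $q$ advances, while $p$ can neither
acknowledge nor advance; this gives (A). In case (A) with $a(p)=0$, the phases
do not change, and $p$ acknowledges only if $a(q)=1$; so (A) persists. In case
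(A) with $a(p)=1$, only $p$ can advance, and this gives (B).

An unattached site is freed at the next step, so it never becomes attached.
Finally, a new child has $(\varphi,a)=(0,1)$. Its parent is either still in
phase $0$ or has just advanced, which gives (A) or (B).
\end{proof}

So a tree loses no site while its root lives. A new site waits one step before
making offers, so the height of a tree increases by at most
$\lceil u/2\rceil$ in $u$ steps. Note also that all descendants of a site with
$a=1$ have the same phase as that site, and have $a=1$.

A \emph{cycle} of a root ends when the root is freed or leaves phase $K-1$. It
is \emph{proper} if it began with the root being born or entering phase $0$ at
a positive time. Only the first cycle of a root present at time $0$ is not
proper.

\begin{fact}\label{fact:time}
If a tree has height $h$ at some time, then the current cycle of its root ends
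within $O(h+1)$ steps.
\end{fact}

\begin{proof}
Let $\varphi$ be the phase of the root. By (A) and (B), the sites in phase
$\varphi$ form a top part of the tree, and all other sites are in phase
$\varphi-1$ with $a=1$. As long as the root stays in phase $\varphi$, after
$u$ steps all sites of depth at most $u$ are in phase $\varphi$. The height is
then at most $h+\lceil u/2\rceil$. So after $2h+1$ steps the whole tree is in
phase $\varphi$, and its height is at most $2h+1$.

From then on, the deepest sites with $a=0$ acknowledge at each step, and new
sites are born with $a=1$. So the phase ends within $O(h+1)$ steps, at a
height $O(h+1)$. A cycle has at most $K$ phases.
\end{proof}

\begin{fact}\label{fact:orphans}
The orphans present at time $0$, and their descendants, disappear by time
$O(n)$. All other orphans form the \emph{debris} of freed roots. Debris makes
no offers and has blank registers. If a root is freed at time $t$, then the
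sites of depth $j$ of its tree are free at time $t+j$.
\end{fact}

\begin{proof}
Along a chain of children, one coordinate is strictly monotone. So at time $0$
such a chain has at most $2n+1$ sites. A family of orphans loses its top
generation at each step and gains at most one generation in two steps, which
proves the first claim. By Fact~\ref{fact:stable}, other orphans arise only
when a root is freed. That root has $a=1$ and phase $1$ or $K-1$, and so does
its whole tree. These sites keep their phase, and are freed one generation per
step.
\end{proof}

\subsubsection*{Only squares compute}

\begin{fact}\label{fact:square}
In a proper cycle, the root reaches phase $2$ if and only if its tree at the
end of phase $1$ is a square $Q_h(p)$. In that case the tree does not change
during the rest of the cycle. If $h\geq1$, the registers perform one complete
run of $W$ on $Q_{h-1}(p)$, and the colours of this square change only through
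that run.
\end{fact}

\begin{proof}
A site creates no children after it has entered phase $1$. Its children enter
phase $1$ together, one step later. By induction, a site that enters phase $1$
at time $t$ acknowledges at time $t+2u+1$, where $u$ is the final height of
its subtree. So its children agree in $(\varphi,a)$ until it acknowledges if
and only if their subtrees have equal heights.

The bit $i$ of a site is final when the site acknowledges, and its parent
reads it before acknowledging in turn. Thus the root ends phase $1$ with $i=0$
if and only if every site has all or none of its possible children, and all
leaves have the same depth. This means that the tree is a square $Q_h(p)$.

From then until the end of the cycle, no site of the tree is in phase $0$. So
the tree is fixed and each phase lasts $2h+2$ steps. The sites with children
are those of $Q_{h-1}(p)$. All their neighbours lie in the tree, and those
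outside $Q_{h-1}(p)$ are seen as border. Registers are blank at the end of
phase $1$. If the root enters phase $2$ at time $t$, a site of depth $j$ does
so at time $t+j$. In a run of $W$ started at time $t$, that site would also
have been blank until then. So the registers follow this run exactly. It ends
within $C_0h<(K-3)(2h+2)$ steps, hence before the root enters phase $K-1$.
Finally, the colour of a site is changed only by that site.
\end{proof}

Call a cycle \emph{unobstructed} if every site outside the tree that receives
an offer from it is free, has $\ell=0$, and receives no other offer.

\begin{fact}\label{fact:growth}
If a proper unobstructed cycle starts with the tree $Q_h(p)$, then the tree
after phase $1$ is a square $Q_{h'}(p)$ with $h'\geq2h+1$.
\end{fact}

\begin{proof}
Let the cycle start at time $t$. New sites do not delay acknowledgements, so
phase $0$ lasts $2h+2$ steps. Hence phase $1$ reaches depth $j$ at time
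$t+2h+2+j$. The leaves enter phase $0$ at time $t+h$. If they are old, the
whole ring of radius $h+k$ is created at time $t+h+2k-1$, provided that the
previous ring was still in phase $0$ one step earlier. This condition reads
$h+2k-2<3h+k+1$, so $h'=3h+2$. The only other case is that of a newborn root,
where $h=0$ and $h'=1$.
\end{proof}

\subsection{The repair}

We now follow the orbit of the perturbation. The estimates hold for every
outcome of the random choices, which enter only through the duration of the
election.

\subsubsection*{No new defects}

By Facts~\ref{fact:time} and \ref{fact:orphans}, there is a time $T_0=O(n)$ at
which the improper cycles have ended and the initial orphans have disappeared
with their descendants. From then on, by Fact~\ref{fact:square}, colours
change only through writes of complete runs of $W$ on disjoint squares. By
Lemma~\ref{lem:repair}(i), such a write creates no forbidden pair. So $D_t$ is
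non-increasing for $t\geq T_0$. Let $\tau\leq\infty$ be the first time
$t\geq T_0$ with $D_t=\emptyset$.

\subsubsection*{No late partial repair}

Suppose that a write at a time $t$ with $T_0<t<\tau$ removes a defect $p$. Let
$Q$ be the square of that run. Then $p\in Q$. Some defect $p'$ remains at time
$t$, and it is not in the interior of $Q$, since $Q$ is now valid. So the
rectangle spanned by $p$ and $p'$ meets the ring of $Q$.

Both sites are defects throughout $[T_0,t-1]$. By Fact~\ref{fact:box}(a), some
site of the ring has $\beta=1$ from time $c_1(n+T_0)$ to time $t-1$. By
Lemma~\ref{lem:repair}(ii), the run began before time $c_1(n+T_0)$. Its cycle
therefore ends by time $O(n)$, by \eqref{eq:speed} and Fact~\ref{fact:time}.

Hence there is $T_1=O(n)$ such that $D_t$ is constant for $T_1\leq t<\tau$.
By Fact~\ref{fact:box}(b), there is $T_2=O(n)$ such that, for
$T_2\leq t<\tau$, the set $B_t$ is the bounding box $B$ of the defects and
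$Z_t$ is its centre.

\subsubsection*{A single root}

Let $N\geq0$ be least such that $\tau\leq T_2+1+N$ or exactly one site has
$\ell=1$ at time $T_2+1+N$. Then $N=0$ for the deterministic automaton, and
$\mathbb{P}(N>m)\leq(3/4)^m$ for the probabilistic one. Put $n'=n+N$. We claim
that $\tau=O(n')$. In proving this we may assume that $\tau$ is later than
each of the times considered below.

From time $T_2+1+N$ on, a fixed site $p\in B$ is the only one with $\ell=1$.
No root is born elsewhere, and every other root is freed at the end of its
current cycle. By \eqref{eq:speed} and Facts~\ref{fact:time} and
\ref{fact:orphans}, these roots and their debris are gone by a time
$T_3=O(n')$.

A tree rooted at $p$ is never obstructed by the debris of an earlier tree
rooted at $p$. Indeed, if the earlier root was freed at time $t$, then the new
one is born at time $t+1$ or later. It makes no offer to a site of depth $j$
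before time $t+2j$, and the debris has left that site at time $t+j$. So all
cycles of $p$ that start after $T_3$ are unobstructed.

The first of them starts by time $O(n')$. Either its tree is a square at the
end of phase $1$, or the root is freed and is born again with the tree
$Q_0(p)$. In both cases, at some time $T_4=O(n')$, a cycle starts with a
square tree. By Facts~\ref{fact:square} and \ref{fact:growth}, the root then
survives, and $h+1$ at least doubles in each cycle. By Fact~\ref{fact:time}, a
cycle that starts with radius $h$ lasts $O(h+1)$ steps.

\subsubsection*{The last write}

After $T_4$, a write on a square $Q_r(p)$ requires that its ring avoid $B$.
Since $B$ is connected and contains $p$, it then lies in the interior of the
square, and the write removes all defects. So the colours do not change
between $T_4$ and $\tau$. By \eqref{eq:speed}, they agree with $x$ outside
$Q_{O(n')}$.

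The radii grow geometrically and the cycles take linear time. So by time
$O(n')$ the root has completed a run of $W$ on a square whose interior
contains $B$ and all the sites where the colours differ from $x$. The ring of
this square comes from $x$ and has $\beta=0$. By Lemma~\ref{lem:repair}(iii),
the run writes. This proves that $\tau=O(n')$.

After $\tau$ there is never a defect. By Fact~\ref{fact:box}(c), the ray
layers are blank by time $O(n')$, and one step later $\ell=0$ everywhere. No
more roots are born. The remaining ones are freed at the end of their cycles,
and their debris disappears. By time $O(n+N)$ the configuration is in $X$,
which completes the proof of Theorem~\ref{thm:main}.\qed

\section{Consequences and optimality}\label{sec:results}

\begin{theorem}\label{thm:applications}
Each of the following tiling spaces is stabilised in linear time by a
deterministic CA, and in linear expected time by a symmetric probabilistic CA:
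\begin{itemize}
\item the proper $k$-colourings of $\Z^2$, for every $k\geq2$, and in
particular for $k=3$;
\item the domino tilings of the plane;
\item every strongly irreducible tiling space on $\Z^2$.
\end{itemize}
\end{theorem}

\begin{proof}
The proper $k$-colourings of $\Z^d$ are strongly irreducible when $k\geq d+2$
\cite{ABCMS}, which covers $k\geq4$. So Proposition~\ref{prop:completion}
applies in all cases, and we conclude by Theorem~\ref{thm:main}.
\end{proof}

Neither randomness nor more states can improve the order of magnitude for three
colours.

\begin{prop}
Let a CA of radius $R\geq1$, deterministic or probabilistic, fix all proper
$3$-colourings. For each $n$ there is an $n$-perturbation whose orbit contains
no proper colouring before time $n/R$.
\end{prop}

\begin{proof}
Let $x(i,j)=i+j\bmod3$, and add $1$ to the colours in $Q_n$. Inside $Q_n$ the
configuration agrees with a proper colouring, so the origin has colour $1$ at
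all times $t\leq n/R$. At any time, the configuration agrees with $x$ outside
a finite set.

Let $y$ be a proper colouring that agrees with $x$ outside a finite set. Up to
a constant, its height function equals $i+j$ outside a large square. Along a
long horizontal segment, the total increment is then equal to the length, so
every increment is $1$. Hence $y=x$, and $y(0,0)=0$.
\end{proof}

\begin{remark}
Linear time is also the hypothesis under which \cite[Theorem~6.5]{FMT22} shows
that a deterministic CA recovers from independent errors of small density
spread over the whole plane. That theorem therefore applies to the
deterministic automata of Theorem~\ref{thm:applications}.
\end{remark}

\section{Future directions}

Several questions are left open.

\begin{itemize}
\item Our automata use auxiliary states, as the problem allows. Can
$3$-colourings be stabilised in linear time on the alphabet $\Z/3\Z$ itself?
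\item The time is optimal, but the number of states is large. Is there a rule
for $3$-colourings as simple as Toom's?
\item The completion algorithm for strongly irreducible spaces uses a periodic
configuration and a one-dimensional annulus. Does the result hold in dimension
$3$?
\item Does Theorem~\ref{thm:main} have a converse? A stabilising automaton may
change colours outside the perturbed square, so it does not directly give a
completion algorithm.
\end{itemize}

\end{document}
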